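\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm C^*_u}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\asdim}{asdim}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

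\begin{document}

\title{Pre-flows on uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a uniformly locally finite metric space and $h$ a self-adjoint operator on $\ell_2(X)$. Under property A, Braga, Buss and Exel proved that $h$ induces a coarse flow on $\cstu(X)$ exactly when it is the sum of a coarse diagonal operator and an element of $\cstu(X)$. We remove property A, differentiability and continuity from this picture. For every $X$, we show that $e^{ith}\in\cstu(X)$ for all $t$ if and only if $h$ is a direct summand of such a sum, with arbitrary diagonal part, on two copies of $\ell_2(X)$. Two is optimal. We also characterize, by a dilation theorem, all $h$ whose unitary group normalizes $\cstu(X)$.

If $X$ has asymptotic dimension at most one, we show that $e^{ith}$ normalizes $\cstu(X)$ for all $t$ if and only if $h=u(k+a)u^*$, with $k$ diagonal and $u,a\in\cstu(X)$, and we classify the resulting actions up to cocycle conjugacy. This description fails for $\Z^2$, where some self-adjoint operator induces an outer automorphism at every nonzero time.
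\end{abstract}

\maketitle

\section{Introduction}\setcounter{subsection}{1}

A metric space $(X,d)$ is \emph{uniformly locally finite} (\emph{u.l.f.}) if, for each $r$, its balls of radius $r$ have uniformly bounded cardinality. Its \emph{uniform Roe algebra} $\cstu(X)$ is the norm closure of the bounded operators on $\ell_2(X)$ whose matrices are supported at bounded distance from the diagonal. This algebra remembers the large scale geometry of $X$ (\cite{BBFKVW,Vi}). Roe-type algebras also serve as algebras of observables in solid state physics (\cite{EM}), and so one would like to know which Hamiltonians generate a time evolution on them.

A self-adjoint, possibly unbounded, operator $h$ on $\ell_2(X)$ acts on bounded operators by
\[
\sigma_{h,t}(a)=e^{ith}ae^{-ith}.
\]
We follow the terminology of \cite{BBE}. The action $\sigma_h$ is a \emph{pre-flow on $\cstu(X)$} if every $\sigma_{h,t}$ maps $\cstu(X)$ onto itself. It is a \emph{flow} if, in addition, its orbits in $\cstu(X)$ are norm continuous. A flow is \emph{coarse} if the orbits of the partial translations are norm differentiable. Every map $k\colon X\to\R$, viewed as a diagonal operator, gives a \emph{diagonal} pre-flow, which is a flow exactly when $k$ is a coarse map (\cite[Proposition 2.1]{BE}). Our starting point is the following theorem of Braga, Buss and Exel.

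\begin{theorem}\label{ThmBBE}
\emph{(}\cite[Theorem 1.3.10]{BBE}\emph{).} Let $X$ be a u.l.f.\ metric space with property A. A self-adjoint operator $h$ on $\ell_2(X)$ induces a coarse flow on $\cstu(X)$ if and only if $h=k+a$, where $k\colon X\to\R$ is coarse and $a\in\cstu(X)$.
\end{theorem}

This is a partial answer to two problems raised in \cite[Question 1.3.4(I) and Section 7]{BBE}.

\begin{question}\label{Q}
Let $h$ be a self-adjoint operator on $\ell_2(X)$.
\begin{enumerate}
\item[(I)] When is $\sigma_h$ a pre-flow on $\cstu(X)$?
\item[(II)] When does $e^{ith}$ belong to $\cstu(X)$ for all $t\in\R$?
\end{enumerate}
\end{question}

We answer both for every u.l.f.\ metric space, with no assumption on $h$. Individual automorphisms of $\cstu(X)$ were recently described by Vignati \cite{Vi}, and the continuity points of diagonal pre-flows by Braga \cite{Br}. For non-diagonal pre-flows which are not flows, the only earlier results we know of are the examples in \cite[Section 9]{BBE}.

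\subsection{Unitary groups in uniform Roe algebras}

The answer to Question \ref{Q}(II) is that the formula $h=k+a$ survives, provided one passes to direct summands.

\begin{theorem}\label{ThmInner}
Let $X$ be a u.l.f.\ metric space and $h$ a self-adjoint operator on $\ell_2(X)$. The following are equivalent.
\begin{enumerate}
\item $e^{ith}\in\cstu(X)$ for all $t\in\R$.
\item There are maps $k_1,k_2\colon X\to\R$, a self-adjoint $a\in\mathrm M_2(\cstu(X))$, and an isometry $v\colon\ell_2(X)\to\ell_2(X)\oplus\ell_2(X)$ with both entries in $\cstu(X)$, such that
\[
ve^{ith}=e^{it((k_1\oplus k_2)+a)}v\quad\text{for all }t\in\R.
\]
\end{enumerate}
\end{theorem}

A single copy of $\ell_2(X)$ is not enough, even under property A (Theorem \ref{ThmPlane}). To prove Theorem \ref{ThmInner}, we first compare $h$ with multiplication by $n$ on $\ell_2(X\times\Z)$. An averaging argument then shows that only boundedly many integers are needed over each point of $X$. Finally, we bring that bound down to two with the theorem of Marcus, Spielman and Srivastava \cite{MSS}, using an iteration due to Bownik and van Velthoven \cite{BvV}.

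\subsection{Arbitrary pre-flows}

A general pre-flow can move the points of $X$ at unbounded speed. Diagonal operators must then be replaced by generators of transport.

\begin{definition}\label{DefOver}
Let $\Omega$ be a measure space and $\pi\colon\Omega\to X$ a measurable map. We call $L^2(\Omega)$ a \emph{Hilbert space over $X$}. For $A\subseteq X$, we write $p_A$ for the projection onto $L^2(\pi^{-1}(A))$, and $p_x=p_{\{x\}}$. A bounded operator $a$ between Hilbert spaces over $X$ has \emph{propagation at most $r$} if $p_yap_x=0$ whenever $d(x,y)>r$. Norm limits of operators of finite propagation are called \emph{approximable}.
\end{definition}

\begin{definition}\label{DefStream}
A \emph{stream} on $X$ is a measurable map $\varphi\colon(s,x)\in\R\times X\mapsto\varphi_s(x)\in X$, with $\varphi_0=\mathrm{id}_X$, such that for every $r$ there is $R$ satisfying
\[
d(\varphi_s(x),\varphi_{s'}(x'))\le r\ \text{ and }\ |t|\le r\quad\text{imply}\quad d(\varphi_{s+t}(x),\varphi_{s'+t}(x'))\le R.
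\]
We let $H_\varphi$ be $L^2(\R\times X)=L^2(\R,\ell_2(X))$, viewed over $X$ through $\varphi$. We let $D=i\frac{d}{ds}$, so that $(e^{itD}\eta)(s)=\eta(s-t)$.
\end{definition}

The following dilation theorem answers Question \ref{Q}(I).

\begin{theorem}\label{ThmStream}
Let $X$ be a u.l.f.\ metric space and $h$ a self-adjoint operator on $\ell_2(X)$. The following are equivalent.
\begin{enumerate}
\item $\sigma_h$ is a pre-flow on $\cstu(X)$.
\item There are a stream $\varphi$ on $X$, an approximable self-adjoint operator $a$ on $H_\varphi$, and an approximable isometry $v\colon\ell_2(X)\to H_\varphi$ such that $ve^{ith}=e^{it(D+a)}v$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

In asymptotic dimension one, neither streams nor summands are needed. This covers, for instance, $\Z$, finitely generated free groups and trees of bounded degree.

\begin{theorem}\label{ThmDimOne}
Let $X$ be a u.l.f.\ metric space with $\asdim X\le1$ and $h$ a self-adjoint operator on $\ell_2(X)$. The following are equivalent.
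\begin{enumerate}
\item $\sigma_h$ is a pre-flow on $\cstu(X)$.
\item $e^{ith}\in\cstu(X)$ for all $t\in\R$.
\item $h=u(k+a)u^*$ for a map $k\colon X\to\R$, a self-adjoint $a\in\cstu(X)$ and a unitary $u\in\cstu(X)$.
\end{enumerate}
\end{theorem}

\subsection{Cocycle equivalence of pre-flows}

Pre-flows $\sigma$ and $\rho$ on $\cstu(X)$ are \emph{cocycle conjugate} if there are an automorphism $\tau$ and a norm continuous family $(c_t)_t$ of unitaries in $\cstu(X)$ such that, with $\rho'_t=\tau\rho_t\tau^{-1}$, we have $c_{t+s}=c_t\rho'_t(c_s)$ and $\sigma_t=\Ad(c_t)\circ\rho'_t$.

\begin{theorem}\label{ThmClass}
Let $X$ be a u.l.f.\ metric space.
\begin{enumerate}
\item Diagonal pre-flows $\sigma_k$ and $\sigma_{k'}$ are cocycle conjugate if and only if $k'\circ g-k$ is bounded for some bijective coarse equivalence $g\colon X\to X$.
\item If $\asdim X\le1$, every pre-flow $\sigma_h$ on $\cstu(X)$ is cocycle conjugate to a diagonal one.
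\end{enumerate}
\end{theorem}

In \cite[Section 9]{BBE}, expanders are used to produce a pre-flow which is not a cocycle perturbation of a diagonal one. Our last result shows that stronger failures already occur on the plane, which has property A. In particular, both implications (1)$\Rightarrow$(2) and (2)$\Rightarrow$(3) of Theorem \ref{ThmDimOne} fail in dimension two.

\begin{theorem}\label{ThmPlane}
There are self-adjoint operators $h_1,h_2$ on $\ell_2(\Z^2)$ with the following properties.
\begin{enumerate}
\item $\sigma_{h_1}$ is a pre-flow on $\cstu(\Z^2)$, and $e^{ith_1}\notin\cstu(\Z^2)$ for every $t\ne0$.
\item $e^{ith_2}\in\cstu(\Z^2)$ for all $t$, but there are no map $k\colon\Z^2\to\R$, self-adjoint $a\in\cstu(\Z^2)$ and isometry $v\in\cstu(\Z^2)$ with $ve^{ith_2}=e^{it(k+a)}v$ for all $t$. Moreover, $\sigma_{h_2}$ is not cocycle conjugate to a diagonal pre-flow.
\end{enumerate}
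\end{theorem}

We do not determine which streams can occur in Theorem \ref{ThmStream}, nor the exact class of spaces for which the conclusion of Theorem \ref{ThmDimOne} holds.

\section{Preliminaries}\setcounter{subsection}{1}

This section fixes notation and collects four standard tools in the form we need.

\subsection{Coarse geometry}

Throughout, $X$ is a u.l.f.\ metric space. Replacing $d$ by $\lceil d\rceil$, we assume that $d$ is integer valued. The closed $r$-neighborhood of $A$ is $B_r(A)$. A map $f$ is \emph{coarse} if $d(f(x),f(y))$ is bounded in terms of $d(x,y)$. Two maps are \emph{close} if they are at bounded distance. A \emph{coarse equivalence} is a coarse map with a coarse inverse up to closeness. For an injection $g$, we write $v_g$ for the isometry $\delta_z\mapsto\delta_{g(z)}$.

The \emph{$r$-components} of a set are its maximal subsets which are connected by steps of length at most $r$. We have $\asdim X\le1$ if, for each $r$, the space $X$ can be colored with two colors so that the $r$-components of both color classes have uniformly bounded diameter.

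An operator is \emph{$\eps$-$r$-approximable} if it is at distance at most $\eps$ from some operator of propagation at most $r$. By weak compactness of balls, this property passes to limits of bounded nets in the weak operator topology. A set of operators is \emph{equi-approximable} if for each $\eps>0$ there is $r$ such that all its members are $\eps$-$r$-approximable. Given $f\colon X\to X$, an operator $b$ on $\ell_2(X)$ is \emph{$r$-supported along $f$} if $p_ybp_x=0$ whenever $d(y,f(x))>r$.

The next argument is familiar from \cite{WW}.

\begin{lemma}\label{LemHall}
Let $b\colon\ell_2(S)\to\ell_2(S')$ be invertible, with finitely many nonzero entries in each row and column. Then there is a bijection $g\colon S\to S'$ with $\langle b\delta_z,\delta_{g(z)}\rangle\neq0$ for all $z\in S$.
\end{lemma}

\begin{proof}
Consider the bipartite graph of nonzero entries. Since $b$ and $b^*$ are injective, counting dimensions gives Hall's condition on both sides. Hence there are injections $S\to S'$ and $S'\to S$ along edges. The Cantor--Schr\"oder--Bernstein construction assembles them into a bijection along edges.
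\end{proof}

\subsection{One-parameter groups}

If $k$ is self-adjoint and $a$ is bounded and self-adjoint, Duhamel's formula gives
\begin{equation}\label{EqDuhamel}
\|e^{it(k+a)}-e^{itk}\|\le|t|\,\|a\|.
\end{equation}

\begin{lemma}\label{LemDyson}
Let $k$ be a self-adjoint operator on a Hilbert space over $X$. Suppose that for each $r$ there is $R$ such that $e^{itk}be^{-itk}$ has propagation at most $R$ whenever $|t|\le r$ and $b$ has propagation at most $r$. If $a$ is approximable and self-adjoint, then $e^{it(k+a)}e^{-itk}$ is approximable for all $t$.
\end{lemma}

\begin{proof}
By \eqref{EqDuhamel}, we may assume that $a$ has finite propagation. Put $a_s=e^{isk}ae^{-isk}$. The Dyson series
\[
e^{it(k+a)}e^{-itk}=\sum_{n\ge0}(it)^n\int_{0\le s_1\le\dots\le s_n\le1}a_{ts_1}\cdots a_{ts_n}\,ds_1\cdots ds_n,
\]
in which the integrals are strong, converges in norm. Each of its terms has finite propagation.
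\end{proof}

\begin{remark}
The lemma applies to diagonal $k$. Together with \cite[Proposition 1.3.7]{BBE}, it gives the ``if'' part of Theorem \ref{ThmBBE} without property A. The ``only if'' part is proved in \cite{BBE} without that hypothesis.
\end{remark}

\begin{definition}
Let $h$ and $k$ be self-adjoint operators on Hilbert spaces $H$ and $H'$ over $X$. For bounded $v\colon H\to H'$, put $\alpha_t(v)=e^{itk}ve^{-ith}$. We call $v$ a \emph{morphism} $h\to k$ if it is approximable and $\|\alpha_t(v)-v\|\to0$ as $t\to0$.
\end{definition}

Morphisms are stable under sums, products, adjoints and norm limits. In particular, if a morphism $v$ is bounded below, then $v(v^*v)^{-1/2}$ is an isometric morphism. The following lemma is a version of the usual smoothing of cocycles (cf.\ \cite[Section 1]{Ki}).

\begin{lemma}\label{LemSmooth}
Let $h$ and $k$ be as above.
\begin{enumerate}
\item Let $w\colon H\to H'$ be an approximable isometry such that $t\mapsto\alpha_t(w)$ has an approximable norm derivative at $0$. Then there is an approximable self-adjoint $a$ with $we^{ith}=e^{it(k+a)}w$ for all $t$.
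\item Suppose that all $e^{ith}$ and $e^{itk}$ are approximable and that there is an isometric morphism $v\colon h\to k$. Then there is $w$ as in \textup{(1)}. If $v$ is unitary, $w$ can be chosen unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the derivative $ib$. Differentiating $e^{itk}w\xi=\alpha_t(w)e^{ith}\xi$ shows that $w(\dom h)\subseteq\dom k$ and $kw=wh+b$ on $\dom h$. Differentiating $\alpha_t(w)^*\alpha_t(w)=1$ gives $w^*b=b^*w$. Hence
\[
a=ww^*bw^*-bw^*-wb^*
\]
is self-adjoint and approximable, and $aw=-b$. So $(k+a)w=wh$ on $\dom h$. It follows that $e^{-it(k+a)}we^{ith}\xi$ has derivative zero for all $\xi\in\dom h$.

(2) Let $v_1=\int\kappa(t)\alpha_t(v)\,dt$, where $\kappa$ is a smooth probability density supported so near $0$ that $\|v_1-v\|<1/3$. Then $v_1$ is approximable, $t\mapsto\alpha_t(v_1)$ is norm smooth, and $\|v_1^*v_1-1\|<1$. Put $w=v_1(v_1^*v_1)^{-1/2}$. By the binomial series, $\alpha_t(w)$ is norm differentiable. Its values are approximable, hence so is its derivative. If $v$ is unitary, then $v_1$ is invertible and $w$ is unitary.
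\end{proof}

Let $F_m$ be the Fej\'er kernel on $\R$, that is, the probability density with Fourier transform $\max\{0,1-|\lambda|/m\}$. Put
\[
\Theta_m(v)=\int F_m(t)\alpha_t(v)\,dt.
\]
For the next lemma, compare \cite[Theorem 4]{EM} and \cite{Br}.

\begin{lemma}\label{LemFejer}
Let $S,S'$ be sets with maps $\pi$ to $X$, and let $k\colon S\to\R$ and $k'\colon S'\to\R$. The morphisms $k\to k'$ are the norm limits of the bounded operators $b\colon\ell_2(S)\to\ell_2(S')$ for which there is $r>0$ such that
\[
\langle b\delta_z,\delta_{z'}\rangle\ne0\quad\text{implies}\quad d(\pi(z),\pi(z'))+|k(z)-k'(z')|\le r.
\]
\end{lemma}

\begin{proof}
The contraction $\Theta_m$ multiplies the $(z',z)$ entry by $\max\{0,1-|k(z)-k'(z')|/m\}$. So it sends operators of finite propagation to operators of the stated form. If $v$ is a morphism, then $\Theta_m(v)\to v$, and one inclusion follows. Conversely, if $b$ is as stated, then $b=2\Theta_{2r}(b)-\Theta_r(b)$. This is a morphism because translation is continuous on $L^1(\R)$.
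\end{proof}

\section{Tame sets of unitaries}\setcounter{subsection}{1}

Here we show that the estimates given by the rigidity theory of uniform Roe algebras hold uniformly along a pre-flow for bounded times. This is our substitute for continuity.

\begin{definition}
A set $\cU$ of unitaries on $\ell_2(X)$ is \emph{tame} if:
\begin{enumerate}
\item[(T1)] there is $\gamma>0$ such that $\|u\delta_x\|_\infty\ge\gamma$ for all $u\in\cU$ and $x\in X$;
\item[(T2)] for every $r$, the operators $uau^*$, where $u\in\cU$ and $a$ is a contraction of propagation at most $r$, form an equi-approximable set.
\end{enumerate}
We let $f_u(x)$ be the first point, in a fixed enumeration of $X$, at which $|u\delta_x|$ attains its maximum.
\end{definition}

If a unitary $u$ normalizes $\cstu(X)$, then $\{1,u,u^*\}$ is tame. Indeed, (T1) is \cite[Corollary 3.3]{BBFKVW}. By \cite[Lemma 4.9]{BF}, the set $\{up_Au^*:A\subseteq X\}$ is equi-approximable. Hence so is the image under $\Ad(u)$ of the unit ball of $\ell_\infty(X)$. This gives (T2), because each contraction of propagation at most $r$ has the form $\sum_{i\le n}w_ia_i$, where the $a_i\in\ell_\infty(X)$ are contractions and the $w_i$ are partial translations depending only on $r$.

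\begin{lemma}\label{LemTame}
Let $\cU$ be tame.
\begin{enumerate}
\item[(a)] For each $\eps>0$ there is $r$ such that every $u\in\cU$ is within $\eps$ of an operator $r$-supported along $f_u$.
\item[(b)] For each $r$ there is $R$ such that $d(x,x')\le r$ implies $d(f_u(x),f_u(x'))\le R$ for all $u\in\cU$.
\item[(c)] There is $C$ such that $d(f_{uw}(x),f_uf_w(x))\le C$ for all $x$, whenever $u,w,uw\in\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We average over diagonal signs, as in \cite{LoW}. The map $f_u$ is at most $\gamma^{-2}$-to-one. So
\[
J\delta_x=\langle\delta_{f_u(x)},u\delta_x\rangle^{-1}\delta_{f_u(x)}
\]
defines an operator with $\|J\|\le\gamma^{-2}$, and all diagonal entries of $u^*J$ equal $1$. Let $\mathrm M_g$ denote the weak average with respect to an invariant mean on the discrete abelian group $\{\pm1\}^X\subseteq\ell_\infty(X)$. Averaging over conjugations by this group kills off-diagonal entries. Thus $\mathrm M_g(gu^*Jg)=1$, and
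\[
u=\mathrm M_g\big((ugu^*)Jg\big).
\]
By (T2), there is $r$, independent of $u$ and $g$, such that $ugu^*$ is within $\eps\gamma^2$ of some $b_g$ of propagation at most $r$. Then $\mathrm M_g(b_gJg)$ is $r$-supported along $f_u$ and is within $\eps$ of $u$.

(b) Let $e$ be the matrix unit sending $\delta_x$ to $\delta_{x'}$. The $(f_u(x'),f_u(x))$ entry of $ueu^*$ has modulus at least $\gamma^2$. Now apply (T2).

(c) Let $b,b'$ approximate $u,w$ as in (a), with $\eps=\gamma/4$. Then $\|uw-bb'\|<\gamma$, so $f_{uw}(x)$ is in the support of $bb'\delta_x$. By (b), this support lies within a fixed distance of $f_uf_w(x)$.
\end{proof}

For a single unitary, results like (a) are known; see \cite{WW,MV,Vi}.

\begin{proposition}\label{PropBaire}
Let $\sigma_h$ be a pre-flow on $\cstu(X)$, let $u_t=e^{ith}$, and let $T>0$. Then $\{u_t:|t|\le T\}$ is tame. If all $u_t$ belong to $\cstu(X)$, this set is also equi-approximable.
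\end{proposition}

\begin{proof}
For each of the required estimates, we find an open interval $I$ such that the estimate is uniform on each translate $s+I$. This suffices, since finitely many translates cover $[-T,T]$.

For (T2), fix $\eps$ and $r$. For $R\in\mathbb N$, consider the set of $t$ such that $u_tau_t^*$ is $\eps$-$R$-approximable for all contractions $a$ of propagation at most $r$. These sets are closed and cover $\R$. By Baire's theorem, one of them contains an open interval $I$. Given $s$, condition (T2) for $u_s$ provides $R_s$ such that $u_{s+t}au_{s+t}^*$ is $2\eps$-$R_s$-approximable for all such $a$ and all $t\in I$.

For (T1), Baire's theorem gives $I$ and $\gamma>0$ with $\|u_t\delta_x\|_\infty\ge\gamma$ for all $t\in I$ and $x\in X$. Fix $s$. By Lemma \ref{LemTame}(a) for $u_s$, there is $K$ such that each $u_s\delta_y$ is within $\gamma/2$ of a vector $\eta_y$ with at most $K$ nonzero coordinates. For $t\in I$ and $y=f_{u_t}(x)$, we get $|\langle u_{s+t}\delta_x,\eta_y\rangle|\ge\gamma/2$. As $\|\eta_y\|\le2$, it follows that $\|u_{s+t}\delta_x\|_\infty\ge\gamma/(4\sqrt K)$.

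Finally, suppose that all $u_t$ lie in $\cstu(X)$, and fix $\eps$. Baire's theorem gives $I$ and $R$ such that $u_t$ is $\eps$-$R$-approximable for $t\in I$. For each $s$, the operators $u_su_t$, $t\in I$, are then $2\eps$-$R_s$-approximable for some $R_s$.
\end{proof}

We write $f_t=f_{u_t}$. Then $f_0=\mathrm{id}_X$, and $f_t(x)$ is a Borel function of $t$. By strong continuity,
\begin{equation}\label{EqStill}
\text{for each $x\in X$, we have $f_t(x)=x$ for all sufficiently small $|t|$.}
\end{equation}

\section{Pre-flows given by streams}\setcounter{subsection}{1}

In this section we prove Theorem \ref{ThmStream}. The isometry comes from Fell's absorption principle, and the point is to show that it is approximable. Given a pre-flow $\sigma_h$ and $\psi\in C_c^\infty(\R)$, define $V_\psi\colon\ell_2(X)\to L^2(\R,\ell_2(X))$ by
\[
(V_\psi\xi)(s)=\psi(s)u_{-s}\xi.
\]
Then
\begin{equation}\label{EqV}
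\|V_\psi\xi\|=\|\psi\|_2\|\xi\|\quad\text{and}\quad e^{itD}V_\psi e^{-ith}=V_{\psi(\cdot-t)}.
\end{equation}

\begin{lemma}\label{LemV}
Let $\varphi$ be a stream such that $\sup\{d(\varphi_s(x),f_s(x)):x\in X,\ |s|\le T\}$ is finite for every $T$. Then $V_\psi\colon\ell_2(X)\to H_\varphi$ is approximable.
\end{lemma}

\begin{proof}
Let $\psi$ be supported in $[-T,T]$, and let $C'$ be the supremum above. Fix $\eps>0$. Apply Lemma \ref{LemTame} to $\{u_s:|s|\le T+1\}$. We obtain $r$, $C$, and operators $b_s$ which are $r$-supported along $f_s$ and satisfy $\|u_s-b_s\|\le\eps$.

Write $s_n=\lfloor ns\rfloor/n$, and let $A\subseteq X$ be finite. By \eqref{EqStill} and Lemma \ref{LemTame}(c), for all large $n$ we have $d(f_{s_n}(x),f_s(x))\le C$ for all $x\in A$ and $|s|\le T$. For such $n$, the operator
\[
\eta\mapsto\int\overline{\psi(s)}\,u_{s_n}p_A\eta(s)\,ds
\]
is $(\eps\|\psi\|_2)$-$(r+C+C')$-approximable, as one sees on replacing $u_{s_n}$ by $b_{s_n}$. Letting first $n\to\infty$ and then $A\uparrow X$, we find that the same holds for $V_\psi^*$.
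\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStream}]
(1)$\Rightarrow$(2): For $x\in X$, put $x_0=x$. Define $x_{n+1}=f_1(x_n)$ for $n\ge0$, and $x_{n-1}=f_{-1}(x_n)$ for $n\le0$. Set
\[
\varphi_{n+\theta}(x)=f_\theta(x_n)\qquad(n\in\Z,\ 0\le\theta<1).
\]
By Proposition \ref{PropBaire} and Lemma \ref{LemTame}(b,c), the distance $d(x_{n+m},f_m(x_n))$ is bounded in terms of $m$ alone. Let $s=n+\theta$ and $|t|\le T$, and write $\theta+t=m+\theta'$ with $m\in\Z$ and $0\le\theta'<1$. The points
\[
\varphi_{s+t}(x)=f_{\theta'}(x_{n+m}),\quad f_{\theta'}f_m(x_n),\quad f_{\theta+t}(x_n),\quad f_tf_\theta(x_n)=f_t(\varphi_s(x))
\]
are then at distances bounded in terms of $T$ alone. By Lemma \ref{LemTame}(b), $\varphi$ is a stream. Taking $s=0$ shows that Lemma \ref{LemV} applies to it.

Choose $\psi$ with $\|\psi\|_2=1$. By \eqref{EqV}, $V_\psi$ is an isometry and $\alpha_t(V_\psi)$ has norm derivative $-V_{\psi'}$ at $0$. Both operators are approximable, so Lemma \ref{LemSmooth}(1) gives (2).

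(2)$\Rightarrow$(1): If $p_ze^{itD}p_y\neq0$, then $y=\varphi_s(x)$ and $z=\varphi_{s+t}(x)$ for some $(s,x)$. So Definition \ref{DefStream} shows that $D$ satisfies the hypothesis of Lemma \ref{LemDyson}. In particular, $\Ad(e^{itD})$ preserves approximability, and by that lemma so does $\Ad(e^{it(D+a)})$. Hence
\[
\sigma_{h,t}(b)=v^*e^{it(D+a)}(vbv^*)e^{-it(D+a)}v\in\cstu(X)
\]
for all $b\in\cstu(X)$ and $t\in\R$.
\end{proof}

\section{Unitary groups in \texorpdfstring{$\cstu(X)$}{the uniform Roe algebra}}\setcounter{subsection}{1}

We now prove Theorem \ref{ThmInner}, first with finitely many copies of $X$ and then with two. Give $X\times\Z$ the sum metric, which is u.l.f., and put $\pi(x,n)=x$ and $N(x,n)=n$. For $Y\subseteq X\times\Z$, let $N_Y$ be the restriction of $N$ to $Y$, and let $p_Y$ be the projection onto $\ell_2(Y)$. By Lemma \ref{LemFejer}, the morphisms $N_Y\to N_Y$ are exactly the elements of $\cstu(Y)$.

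\begin{proposition}\label{PropFinite}
Suppose that $e^{ith}\in\cstu(X)$ for all $t$. Then there are $Y\subseteq X\times\Z$ with $\sup_x|Y\cap\pi^{-1}(x)|<\infty$ and an isometric morphism $h\to N_Y$.
\end{proposition}

\begin{proof}
By Proposition \ref{PropBaire}, $\{u_s:|s|\le T\}$ is equi-approximable and satisfies (T1). So the maps $f_s$, $|s|\le T$, are uniformly close to the identity. Thus Lemma \ref{LemV} applies to the constant stream $\varphi_s=\mathrm{id}_X$.

Take $\psi$ of norm one with support in $(0,2\pi)$, and let $V=V_\psi$. The basis $(2\pi)^{-1/2}e^{-ins}$ identifies $L^2([0,2\pi]\times X)$ with $\ell_2(X\times\Z)$ as a Hilbert space over $X$. Under this identification, $e^{itN}$ is translation by $t$ modulo $2\pi$. By \eqref{EqV} for small $t$, $V$ is an isometric morphism $h\to N$.

Choose $V'$ of finite propagation $r$ with $\|V-V'\|\le1/8$. The operator $p_xV'=p_xV'p_{B_r(x)}$ has rank at most $K=\sup_x|B_r(x)|$. Let $q_x\le p_x$ be its range projection, and put $q=\sum_xq_x$. Then $qV'=V'$, so $\|(1-q)V\|\le1/8$. Therefore
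\[
\|(1-e^{itN}qe^{-itN})V\|\le\tfrac18+\|e^{-itN}V-Ve^{-ith}\|.
\]
Integrating against $F_m$, we find an integer $m$ such that $c=\Theta_m(q)$ satisfies $\|(1-c)V\|\le1/4$.

The positive contraction $c$ has the same diagonal as $q$, and it has at most $2m$ nonzero entries in each row and column. Let
\[
Y=\{z\in X\times\Z:\langle c\delta_z,\delta_z\rangle\ge1/(32m)\}.
\]
Since $\Tr(q_x)\le K$, each fiber of $Y$ has at most $32mK$ points. Put $e=1-p_Y$. By positivity, all entries of $ece$ have modulus at most $1/(32m)$. Hence $\|ec\|^2\le\|ece\|\le1/16$, and
\[
\|eV\|\le\|ec\|+\|(1-c)V\|\le\tfrac12.
\]
So the morphism $p_YV\colon h\to N_Y$ is bounded below. Its polar part is the required isometry.
\end{proof}

To pass to two copies, we use the following consequence of \cite{MSS}.

\begin{theorem}\label{ThmSelector}
\emph{(}\cite[Theorem 3.3]{BL}, as stated in \cite[Section 2]{BvV}\emph{).} Let $(\eta_i)_{i\in I}$ be a countable family in a Hilbert space, with $\|\eta_i\|^2\le\beta$ for all $i$ and $\sum_i|\langle\xi,\eta_i\rangle|^2\le\|\xi\|^2$ for all $\xi$. Given disjoint subsets of $I$, each with at least $n$ elements, there is a set $J$, consisting of one element from each of them, such that
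\[
\sum_{i\in J}|\langle\xi,\eta_i\rangle|^2\le\big(n^{-1/2}+\beta^{1/2}\big)^2\|\xi\|^2\quad\text{for all }\xi.
\]
\end{theorem}

Applying this theorem repeatedly to thin out a frame is the method of \cite{BvV}. That paper works with Beurling densities on doubling spaces. Since $X$ is arbitrary here, we use Hall's condition instead.

\begin{proof}[Proof of Theorem \ref{ThmInner}]
(2)$\Rightarrow$(1): We have $e^{ith}=v^*e^{it((k_1\oplus k_2)+a)}v$, which is approximable by Lemma \ref{LemDyson}.

(1)$\Rightarrow$(2): Let $v\colon h\to N_Y$ be given by Proposition \ref{PropFinite}. Let $K\in\mathbb N$ bound the size of the fibers of $Y$, and put $M=105K$.

We first deal with the small components of $Y$. Choose a self-adjoint $b\in\cstu(Y)$, of finite propagation $r\ge1$ for the metric of $Y$, with $\|b-vv^*\|<1/4$. The projection $1_{(1/2,\infty)}(b)$ belongs to $\cstu(Y)$ and is within $1/2$ of $vv^*$, so the two are unitarily equivalent in $\cstu(Y)$. It is also block diagonal with respect to the $r$-components of $Y$. Let $Y_0$ be the union of the $r$-components with fewer than $M$ points. The blocks over $Y_0$ can be diagonalized simultaneously by a unitary of propagation at most $Mr$. After multiplying $v$ by a unitary of $\cstu(Y)$, we may therefore assume that
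\begin{equation}\label{EqZeroOne}
\|v^*\delta_z\|\in\{0,1\}\quad\text{for all }z\in Y_0.
\end{equation}

Choose a maximal subset of $Y\setminus Y_0$ with mutual distances greater than $2Mr$, and assign each point of $Y\setminus Y_0$ to a nearest member of it. This partitions $Y\setminus Y_0$ into \emph{cells} of diameter at most $4Mr$. Each cell contains all points of $Y\setminus Y_0$ within $Mr$ of its center, and so has at least $M$ points.

Call $S\subseteq Y$ \emph{sampling} if $p_Sv$ is bounded below. In that case
\[
w_S=p_Sv(v^*p_Sv)^{-1/2}
\]
is an isometric morphism $h\to N_S$. Call $z\in S$ \emph{light for $S$} if $\|w_S^*\delta_z\|^2\le2/3$, and \emph{heavy} otherwise. Since
\[
\|w_S^*\delta_z\|^2=\langle(v^*p_Sv)^{-1}v^*\delta_z,v^*\delta_z\rangle,
\]
a heavy point remains heavy in every smaller sampling set which contains it.

\begin{claim}
There is a sampling set $S$ with no light points in $Y_0$ and at most $35$ light points in each cell.
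\end{claim}

\begin{proof}
The set $S_0=\{z:v^*\delta_z\ne0\}$ is sampling, and by \eqref{EqZeroOne} it has no light points in $Y_0$. Given a sampling set $S_j$, call a cell \emph{crowded} if it has at least $36$ light points. Apply Theorem \ref{ThmSelector} to the vectors $w_{S_j}^*\delta_z$ with $z$ light. We get a set $J$, made of one light point from each crowded cell, such that
\[
\|p_Jw_{S_j}\|\le\tfrac16+\sqrt{2/3}<1.
\]
Hence $S_{j+1}=S_j\setminus J$ is sampling. A cell which is crowded at stage $j$ was crowded at all earlier stages, so it has lost $j$ points. As the cells have bounded cardinality, at some stage no cell is crowded.
\end{proof}

Fix such an $S$. Choose $R\ge4Mr$ such that $w_S$ is $15^{-1/2}$-$R$-approximable over $X$. Let $E\subseteq S$ be finite, and put $A=B_R(\pi(E))\subseteq X$. Every heavy $z\in E$ satisfies
\[
\|p_Aw_S^*\delta_z\|^2\ge\tfrac23-\tfrac1{15}=\tfrac35,
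\]
while $\sum_{z\in S}\|p_Aw_S^*\delta_z\|^2=|A|$. So $E$ has at most $5|A|/3$ heavy points. The cells meeting $E$ lie in $\pi^{-1}(A)$, so there are at most $K|A|/M$ of them. Thus $E$ has at most $35K|A|/M=|A|/3$ light points. Altogether,
\[
|E|\le|A\times\{1,2\}|.
\]
By Hall's theorem, there is an injection $g\colon S\to X\times\{1,2\}$ with $g(z)\in B_R(\pi(z))\times\{1,2\}$ for all $z$. Define $k=k_1\oplus k_2$ by $k(g(z))=N(z)$, and $k=0$ off the range of $g$. Then $v_gw_S$ is an isometric morphism $h\to k$. Lemma \ref{LemSmooth} completes the proof.
\end{proof}

\section{Spaces of asymptotic dimension one}\setcounter{subsection}{1}

Theorem \ref{ThmDimOne} rests on two facts about one-dimensional spaces. Their projections can be diagonalized, and their pre-flows are inner.

\subsection{Diagonalizing projections}

The next lemma is an unstable form of a result on $K_0$-groups by Li and Willett \cite{LiW}.

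\begin{lemma}\label{LemWannier}
Let $Y$ be a u.l.f.\ metric space with $\asdim Y\le1$, and let $P\in\cstu(Y)$ be a projection. There are $A_1,A_2\subseteq Y$ and $w\in\mathrm M_{2,1}(\cstu(Y))$ with $w^*w=P$ and $ww^*=p_{A_1}\oplus p_{A_2}$.
\end{lemma}

\begin{proof}
For each $n$, choose $U_n\subseteq Y$ such that the $3n$-components of $U_n$ and of its complement are uniformly bounded. Put $\theta_n(y)=\min\{1,d(y,U_n)/n\}$ and
\[
L_n=\{\theta_n<1\},\qquad R_n=\{\theta_n>0\},\qquad M_n=L_n\cap R_n.
\]
For fixed $n$, these three sets have uniformly bounded $n$-components. So the operators on $\ell_2(L_n)$ which are block diagonal for the $n$-components of $L_n$ form a von Neumann algebra $\cN_{L,n}\subseteq\cstu(Y)$. Let $\cN_L$ be the image of $\prod_n\cN_{L,n}$ in $\prod_n\cstu(Y)/\bigoplus_n\cstu(Y)$. Define $\cN_R$ and $\cN_M$ likewise. Then $\cN_M\subseteq\cN_L\cap\cN_R$.

In the quotient, $\theta=(\theta_n)_n$ commutes with $P$, because $\theta_n$ is $1/n$-Lipschitz. So $\rho(g)=g(\theta)P$ defines a $*$-homomorphism on $C[0,1]$. For $g\ge0$ we have $\rho(g)=g(\theta)^{1/2}Pg(\theta)^{1/2}$, and $P$ is represented by a sequence whose $n$th term has propagation at most $n$. Hence $\rho$ maps $C_0[0,1)$, $C_0(0,1]$ and $C_0(0,1)$ into $\cN_L$, $\cN_R$ and $\cN_M$, respectively.

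Identify $(0,1)$ with the circle minus a point. The restriction of $\rho$ to $C_0(0,1)$ is then given by a unitary of $\cN_M$, which lifts to a sequence of unitaries in the algebras $\cN_{M,n}$. Borel functional calculus in each coordinate extends this restriction to a $*$-homomorphism $\rho'$ from the bounded Borel functions on $(0,1)$ to $\cN_M$.

Write $1_{[1/2,1]}=g+g'$, where $g$ is real and continuous and $g'$ has compact support in $(0,1)$. Inserting $\chi\in C_0(0,1)$ with $\chi g'=g'$, we see that $\rho(f)\rho'(g')=\rho'(fg')$ for all $f\in C[0,1]$. Since $g^2-g\in C_0(0,1)$, it follows that $Q=\rho(g)+\rho'(g')$ is a projection with $Q\le P$. Moreover,
\[
Q\in\cN_R\quad\text{and}\quad P-Q=\rho(1-g)-\rho'(g')\in\cN_L.
\]
Lift these to projections $Q_n\in\cN_{R,n}$ and $Q_n'\in\cN_{L,n}$. The column $c_n$ with entries $Q_nP$ and $Q_n'P$ satisfies
\[
\|c_n^*c_n-P\|\to0\quad\text{and}\quad\|c_nc_n^*-Q_n\oplus Q_n'\|\to0.
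\]
For large $n$, its polar part is an equivalence between $P$ and $Q_n\oplus Q'_n$. Finally, $Q_n$ and $Q'_n$ are diagonalized by block diagonal unitaries, which have finite propagation.
\end{proof}

\subsection{Pre-flows are inner}

The next proof uses the limit spaces of \cite{SW17}. Its last step is a form of Kitaev's flow of a unitary (\cite[Appendix C]{Kit}).

\begin{proposition}\label{PropNoOuter}
If $\asdim X\le1$ and $\sigma_h$ is a pre-flow on $\cstu(X)$, then $e^{ith}\in\cstu(X)$ for all $t$.
\end{proposition}

\begin{proof}
Suppose not. Then $u_t\notin\cstu(X)$ for arbitrarily small $t$. By Lemma \ref{LemTame}(a), the corresponding maps $f_t$ are not close to the identity. So there are $x_n\in X$ and $s_n\to0$ with $d(f_{s_n}(x_n),x_n)>n$.

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $Y$ be the set of sequences $(y_n)_n$ with $\sup_nd(y_n,x_n)<\infty$, modulo equality along $\omega$. Give it the metric $\lim_\omega d(y_n,y'_n)$ and the base point $o=(x_n)_n$. For each $\rho$, a choice of representatives identifies $B_\rho(o)$ isometrically with $B_\rho(x_n)$ for $\omega$-most $n$. The space $Y$ is u.l.f., and taking limits of colorings shows that $\asdim Y\le1$.

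A bounded sequence $(a_n)_n$ of operators on $\ell_2(X)$ has a \emph{limit} on $\ell_2(Y)$, with entries $\lim_\omega\langle a_n\delta_{y_n},\delta_{y'_n}\rangle$. Taking limits is linear and contractive, preserves adjoints, and does not increase propagation. The limit of $(a_nb_n)_n$ is the product of the limits if $(b_n)_n$ is \emph{tight}, meaning that
\[
\lim_{\rho\to\infty}\lim_\omega\|(1-p_{B_\rho(x_n)})b_n\delta_{y_n}\|=0\quad\text{for all }(y_n)_n\in Y.
\]

Let $\cT$ be the set of real sequences $t_n\to0$ with $\sup_nd(f_{t_n}(x_n),x_n)<\infty$. By Proposition \ref{PropBaire} and Lemma \ref{LemTame}, $\cT$ is a group and $(u_{t_n})_n$ is tight for each $(t_n)_n\in\cT$. The limits of these sequences therefore form an abelian group of unitaries on $\ell_2(Y)$. Let $G$ be its closure in the unitary group, for the strong topology.

The group $G$ is tame, with the constants of $\{u_t:|t|\le1\}$. Indeed, (T1) passes to limits because $(f_{t_n}(y_n))_n\in Y$. Condition (T2) passes to limits for finitely supported $a$, by transporting $a$ to a ball around $x_n$, and then for all $a$ by weak closedness. Both conditions pass to the closure. Let $\gamma$ be the constant in (T1).

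\begin{claim}
There is a strongly continuous one-parameter group $(w_t)_t$ in $G$ such that $d(f_{w_t}(o),o)\to\infty$ as $|t|\to\infty$.
\end{claim}

\begin{proof}
Write $|w|=d(f_w(o),o)$. Suppose that $|w|$ is bounded on a subset of $G$. By Lemma \ref{LemTame}, so is $|w^*|$, and for each $y$ the vectors $w\delta_y$ and $w^*\delta_y$ range over a totally bounded set. Hence that subset is relatively compact. Conversely, if $w\delta_o$ ranges over a compact set, then $|w|$ is bounded by (T1). Since $|w|=0$ near the identity, $G$ is locally compact. Also, $w\mapsto w\delta_o$ is a proper map, hence a closed one.

Every locally compact abelian group has an open subgroup isomorphic to $\R^m\times K$ with $K$ compact (\cite[Theorem 2.4.1]{Ru}). If $m\ge1$, a closed copy of $\R$ proves the claim. So suppose that $G$ has a compact open subgroup $K$. Enlarging $K$, we may assume that it contains the compact stabilizer of $\delta_o$. The compact set $K\delta_o$ and the closed set $(G\setminus K)\delta_o$ are then disjoint. Pick $0<\eps<\gamma$ smaller than the distance between them.

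Choose a finite set $\Phi\ni\delta_o$ of vectors supported in some $B_\rho(o)$, at Hausdorff distance less than $\eps/4$ from $K\delta_o$. For $\omega$-most $n$, we have $n>\rho$ and can transport $\Phi$ to $\Phi_n\subseteq\ell_2(B_\rho(x_n))$. The continuous function
\[
t\mapsto\dist(u_t\delta_{x_n},\Phi_n)
\]
vanishes at $0$. It is at least $\gamma$ whenever $d(f_t(x_n),x_n)>\rho$, in particular at $s_n$. So it equals $\eps/2$ at some $t_n$ between $0$ and $s_n$, and there $d(f_{t_n}(x_n),x_n)\le\rho$. Put $t_n=0$ for the remaining $n$. Then $(t_n)_n\in\cT$, and the corresponding $w\in G$ has $\dist(w\delta_o,\Phi)=\eps/2$. Hence $0<\dist(w\delta_o,K\delta_o)<\eps$, a contradiction.
\end{proof}

Put $g_t=f_{w_t}$. Lemma \ref{LemTame} now applies uniformly over \emph{all} $t\in\R$. By its parts (b) and (c), for each $\rho$ there is $\rho^*$ such that
\begin{equation}\label{EqStar}
d(g_s(y),g_{s'}(y'))\le\rho\quad\text{implies}\quad d(g_{s+t}(y),g_{s'+t}(y'))\le\rho^*\ \text{ for all }t.
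\end{equation}
Let $C$ be the constant in part (c). As in \eqref{EqStill}, for each $y$ there is $\eta>0$ such that
\begin{equation}\label{EqSteps}
d(g_{s+t}(y),g_s(y))\le C\quad\text{for all }s\in\R\text{ and }|t|\le\eta.
\end{equation}
Choose $r\ge C$ and operators $b_t$, $r$-supported along $g_t$, with $\|w_t-b_t\|\le1/5$. Let $Z$ be the $r$-component of $o$. By \eqref{EqSteps}, $y$ and $g_t(y)$ always lie in the same $r$-component. So every $b_t$ commutes with $p_Z$.

\begin{claim}
$Z$ lies in a bounded neighborhood of $\{g_t(o):t\in\R\}$.
\end{claim}

\begin{proof}
Color $Y$ with two colors so that monochromatic $(r^*+C)$-components have diameter at most some $\Delta$. Given $z\in Z$, choose a chain $o=y_0,\dots,y_m=z$ with steps at most $r$. Choose $\eta$ satisfying \eqref{EqSteps} for all the $y_i$, and consider the map
\[
(i,j)\in\{0,\dots,m\}\times\{0,\dots,n\}\mapsto g_{j\eta}(y_i).
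\]
Neighbors in this grid, including diagonal neighbors, are sent to points at distance at most $r^*+C$. By the Hex theorem (\cite{Ga}), every two-coloring of the grid has a monochromatic path of such neighbors joining two opposite sides. The images of its endpoints are within $\Delta$ of each other.

By the previous claim and \eqref{EqStar}, for large $n$ the images of the sides $j=0$ and $j=n$ are more than $\Delta$ apart. So $d(g_s(o),g_{s'}(z))\le\Delta$ for some $s,s'$. By \eqref{EqStar}, $d(g_{s-s'}(o),z)\le\Delta^*$.
\end{proof}

Choose $\tau\colon Z\to\R$ with $\tau(o)=0$ and $d(g_{\tau(z)}(o),z)\le\Delta^*$ for all $z$. Preimages of bounded sets under $\tau$ are finite. Suppose that $y,y'\in Z$ and $\langle b_t\delta_y,\delta_{y'}\rangle\ne0$. Two applications of \eqref{EqStar} give a uniform bound on $d(g_{\tau(y)+t-\tau(y')}(o),o)$. So there is a constant $c\ge0$, independent of $t,y,y'$, such that
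\begin{equation}\label{EqShift}
|\tau(y')-\tau(y)-t|\le c.
\end{equation}

For an interval $I$, let $e_I$ be the projection onto $\ell_2(\tau^{-1}(I))$. Put
\[
L=2c+2,\qquad e=e_{[-L,L]},\qquad p=e_{[0,\infty)},\qquad q_t=w_tpw_t^*.
\]
Let $0\le t\le c+1$. By \eqref{EqShift}, $(1-e)[b_t,p]=0$. Hence $\|(1-e)(q_t-p)\|\le2/5$, and so
\[
\|eq_te-(eq_te)^2\|=\|(1-e)q_te\|^2\le\tfrac4{25}<\tfrac14.
\]
Thus $eq_te$, $0\le t\le c+1$, is a continuous path of self-adjoint finite matrices, none of which has the eigenvalue $1/2$. The number of eigenvalues above $1/2$ is therefore constant. At $t=0$ it equals $\rank e_{[0,L]}$.

At $t=c+1$, \eqref{EqShift} gives $e_{[-L,1)}b_tp=0$, so $\|e_{[-L,1)}q_te_{[-L,1)}\|\le1/25$. By the min-max principle, that number is at most $\rank e_{[1,L]}$. This is a contradiction, since $\tau(o)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDimOne}]
The implication (3)$\Rightarrow$(1) follows from Lemma \ref{LemDyson}, and (1)$\Rightarrow$(2) is Proposition \ref{PropNoOuter}.

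(2)$\Rightarrow$(3): Let $v\colon h\to N_Y$ be given by Proposition \ref{PropFinite}. Pull back to $Y$ a two-coloring of $X$ with uniformly bounded monochromatic $r$-components. The monochromatic $r$-components of $Y$ then have bounded cardinality, hence bounded diameter. So $\asdim Y\le1$.

Apply Lemma \ref{LemWannier} to $P=vv^*$. Let $S=A_1\sqcup A_2$, with the maps $\pi$ and $N$ inherited from $Y$. Then $wv\colon\ell_2(X)\to\ell_2(S)$ is a unitary morphism $h\to N$. Approximate its adjoint within $1/2$ by an operator of finite propagation, and apply Lemma \ref{LemHall}. We get a bijection $g\colon S\to X$ close to $\pi$. Now $v_gwv$ is a unitary morphism from $h$ to $k=N\circ g^{-1}$, and Lemma \ref{LemSmooth} gives (3).
\end{proof}

\section{Cocycle conjugacy of pre-flows}\setcounter{subsection}{1}

To prove Theorem \ref{ThmClass}, we translate cocycle conjugacy into the language of morphisms.

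\begin{lemma}\label{LemConj}
Suppose that a pre-flow $\sigma_h$ on $\cstu(X)$ is cocycle conjugate to a diagonal pre-flow $\sigma_k$. Then there are a bijective coarse equivalence $g$ of $X$ and a unitary morphism $k\circ g^{-1}\to h$.
\end{lemma}

\begin{proof}
Every automorphism of $\cstu(X)$ is implemented by a unitary (\cite[Lemma 3.1]{SW13}). So $\sigma_{h,t}=\Ad(c_twe^{itk}w^*)$, where $w$ normalizes $\cstu(X)$ and $\|c_t-1\|\to0$ as $t\to0$. By irreducibility, $e^{ith}=\lambda_tc_twe^{itk}w^*$ for scalars $\lambda_t$. Strong continuity gives $\lambda_t\to1$. Hence $\|e^{ith}w-we^{itk}\|\to0$.

Next, $w=uv_g$ for a unitary $u\in\cstu(X)$ and a bijective coarse equivalence $g$. This is a theorem of Vignati \cite{Vi}, and it also follows from the results above. Indeed, by Lemma \ref{LemTame}, $f_w$ is a coarse equivalence and $w$ is a norm limit of operators supported along it. Lemma \ref{LemHall} then provides a bijection $g$ close to $f_w$, and $u=wv_g^*$ is approximable. This $u$ is the required morphism.
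\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClass}]
Let $k$ be diagonal and $a\in\cstu(X)$ self-adjoint. By Lemma \ref{LemDyson} and \eqref{EqDuhamel}, $e^{it(k+a)}e^{-itk}$ is a norm continuous cocycle for $\sigma_k$ in $\cstu(X)$. So $\sigma_{w(k+a)w^*}$ is cocycle conjugate to $\sigma_k$ for every unitary $w$ normalizing $\cstu(X)$. With Theorem \ref{ThmDimOne}, this gives (2). Taking $w=v_g$ and $a=k'\circ g-k$ gives the ``if'' part of (1).

Conversely, let $\sigma_k$ and $\sigma_{k'}$ be cocycle conjugate. Lemma \ref{LemConj} gives a bijective coarse equivalence $g_0$ and a unitary morphism $k\circ g_0^{-1}\to k'$. By Lemmas \ref{LemFejer} and \ref{LemHall}, there is a bijection $g_1$, close to the identity, such that $k'\circ g_1-k\circ g_0^{-1}$ is bounded. Take $g=g_1\circ g_0$.
\end{proof}

\section{Pre-flows on the plane}\setcounter{subsection}{1}

We end with the two examples of Theorem \ref{ThmPlane}. The first is the dilation group of the line, written in a basis which is localized in position and frequency. The second is built from a Chern insulator. It relies on the known fact that such a projection has no localized orthonormal basis (cf.\ \cite{LT}).

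\begin{proof}[Proof of Theorem \ref{ThmPlane}]
(1) By the construction of local sine bases due to Coifman and Meyer \cite{CM}, there is a smooth real function $\beta$, supported in $[-1/2,3/2]$, such that the functions
\[
\xi_{j,m}(s)=\beta(s-j)\sin\big(\pi(m+\tfrac12)(s-j)\big)\qquad(j\in\Z,\ m\ge0)
\]
form an orthonormal basis of $L^2(\R)$. Identify $L^2(\R)\oplus L^2(\R)$ with $\ell_2(\Z^2)$ by sending $\xi_{j,m}\oplus0$ to $\delta_{(j,m)}$ and $0\oplus\xi_{j,m}$ to $\delta_{(j,-1-m)}$. Let $(u_t\xi)(s)=e^{-t/2}\xi(e^{-t}s)$, and define $h_1$ by $e^{ith_1}=u_t\oplus u_t$.

Fix $t$ and put $\lambda=e^t$. The number $\langle u_t\xi_{j,m},\xi_{j',m'}\rangle$ vanishes unless $|j'-\lambda j|\le2+2\lambda$. It is a combination, with coefficients of modulus $1/4$, of the values of the Fourier transform of $\lambda^{-1/2}\beta(s/\lambda-j)\beta(s-j')$ at the four points
\[
\pm\pi(m'+\tfrac12)\pm\pi(m+\tfrac12)/\lambda.
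\]
Two integrations by parts give
\[
|\langle u_t\xi_{j,m},\xi_{j',m'}\rangle|\le C_t\,(1+|m'-m/\lambda|)^{-2}.
\]
By Schur's test, $e^{ith_1}$ is a norm limit, as $r\to\infty$, of operators $r$-supported along the coarse equivalence
\[
(j,m)\in\Z^2\mapsto(\lfloor\lambda j\rfloor,\lfloor m/\lambda\rfloor)\in\Z^2.
\]
As this holds for every $t$, $\sigma_{h_1}$ is a pre-flow on $\cstu(\Z^2)$. Suppose that $t\ne0$ and $e^{ith_1}\in\cstu(\Z^2)$. For large $j$, the unit vector $e^{ith_1}\delta_{(j,0)}$ would then be within $1/2$ of two vectors with disjoint supports, one near $(j,0)$ and one near $(\lambda j,0)$. This is impossible.

(2) Write $\ell_2(\Z^2)=\ell_2(2\Z^2)\otimes\C^4$. Let $P$ be the Fourier transform of a smooth projection in $\mathrm M_4(C(\mathbb T^2))$ with nonzero Chern number. Then $P$ commutes with translations by $2\Z^2$. Its entries decay rapidly off the diagonal, so $P\in\cstu(\Z^2)$.

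Let $\zeta$ be multiplication by $x/|x|$, where $x\in\Z^2\subseteq\C$ and $\zeta(0)=1$. By the index theorem for the quantum Hall effect (\cite{BES}), the Fredholm index of $P\zeta P$ on the range of $P$ is the Chern number, up to sign. Now $\zeta$ commutes with $\cstu(\Z^2)$ modulo compact operators, so this index is unchanged when $P$ is conjugated by a unitary of $\cstu(\Z^2)$. It vanishes for diagonal projections. Hence
\begin{equation}\label{EqChern}
\text{$P$ is not unitarily equivalent in $\cstu(\Z^2)$ to a diagonal projection.}
\end{equation}

Let $\ell(x)=|x|$. By rapid decay, $P$ preserves $\dom\ell$ and $[\ell,P]\in\cstu(\Z^2)$. So
\[
\ell'=P\ell P+(1-P)\ell(1-P)
\]
differs from $\ell$ by a self-adjoint element of $\cstu(\Z^2)$. It commutes with $P$, is bounded below and has compact resolvent. Put $h_2=(2P-1)\ell'$. By Lemma \ref{LemDyson},
\[
e^{ith_2}=Pe^{it\ell'}+(1-P)e^{-it\ell'}\in\cstu(\Z^2).
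\]

Suppose that $k$, $a$ and $v$ as in the statement exist. Let $\chi(s)=\frac12+\frac1\pi\arctan(s/L)$, with $L>0$. Then $\chi(h_2)-P$ is compact. By \eqref{EqDuhamel} and the formula $\arctan s=\int_0^\infty t^{-1}e^{-t}\sin(ts)\,dt$, we can choose $L$ so that $\|\chi(k+a)-\chi(k)\|\le1/4$. Since $v\chi(h_2)=\chi(k+a)v$, it follows that
\begin{equation}\label{EqEss}
\text{$vP-\chi(k)v$ is within $1/4$ of a compact operator.}
\end{equation}

We now remove the defect $q=1-vv^*$ by passing to a limit. For a square $Q$ of side $n$,
\[
\Tr(p_Qq)\le\sum_{x\in Q}\|(1-p_Q)v\delta_x\|^2=o(n^2),
\]
uniformly in the position of $Q$, because $v\in\cstu(\Z^2)$. Subdividing large distant squares, we find for each $n$ a square $Q_n$ of side $n$, at distance at least $n$ from the origin, with $\Tr(p_{Q_n}q)\le1/n$. Let $T_n$ be translation by a point of $2\Z^2$ nearest to the center of $Q_n$. For a free ultrafilter $\omega$, the weak limit
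\[
\Lambda(b)=\lim_\omega T_n^*bT_n
\]
defines a unital $*$-endomorphism of $\cstu(\Z^2)$, as one checks on operators of finite propagation. It fixes $P$, preserves $\ell_\infty(\Z^2)$ and kills the compact operators. It also kills $q$, since $\Lambda(q)$ is positive with zero diagonal.

Thus $w=\Lambda(v)$ is unitary, and \eqref{EqEss} gives $\|wPw^*-\Lambda(\chi(k))\|\le1/4$. So $wPw^*$ is within $1/2$ of a diagonal projection, and hence unitarily equivalent to it in $\cstu(\Z^2)$. This contradicts \eqref{EqChern}.

Finally, if $\sigma_{h_2}$ were cocycle conjugate to a diagonal pre-flow, Lemmas \ref{LemConj} and \ref{LemSmooth} would produce $k$, $a$ and $v$ as above.
\end{proof}

\end{document}
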